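\documentclass[preprint,11pt,authoryear]{elsarticle}
\usepackage{amsmath,amssymb}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\M}{\mathcal M}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\begin{document}

\begin{frontmatter}
\title{Stability and bounded sojourn times of peer-to-peer networks with local sampling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In a peer-to-peer network whose users leave as soon as they have collected the $k$ chunks of a file, one chunk can become so rare that the population grows without bound. We study protocols in which a peer chooses its next chunk by inspecting only $d\ge2$ random peers. We prove that, for $k\ge3$, every symmetric protocol that gives a fair chance to chunks held by exactly one sampled peer, and refuses chunks held by all of them, is stable at every arrival rate. Moreover, its mean sojourn time is bounded by a polynomial in $k$ that does not depend on the arrival rate. Conversely, the network is unstable at high arrival rates if chunks held by the whole sample are accepted, or if $k=d=2$. These results settle the stability problem for the distributed mode-suppression protocol of Reddyvari, Parag and Shakkottai, which was open for $k>2$. They also show that two samples are enough.
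\end{abstract}
\end{frontmatter}

\section{Introduction}

Peer-to-peer networks distribute a large file by cutting it into chunks which the users exchange with one another. As every user brings some upload capacity, one hopes that a single permanent server, the seed, can support any level of demand. \citet{HZ} showed that this hope fails for the usual protocols when peers arrive with nothing and leave upon completion. The network falls into a state where nearly all peers lack the same single chunk. This ``one club'' quickly absorbs newcomers, while the few peers that obtain the missing chunk leave before passing it on.

The remedies that do not ask peers to linger after completion forbid some useful downloads. There are two questions to ask of such a protocol: a) is it stable at every arrival rate? and b) does the time that a peer spends in the network stay bounded as the arrival rate grows? For protocols that know the chunk frequencies of the entire network, both have been answered. \citet{RPS} did so for mode-suppression, which forbids downloads of the most frequent chunks, and \citet{KMS} did so for a probabilistic variant, with a bound polynomial in the number $k$ of chunks. Less is known when a peer sees only a few others. The rare chunk protocol \citep{Reittu,NRE} samples three peers and accepts only the chunks held by exactly one of them. \citet{OAN15} answered a) for this protocol and for two related ones. Distributed mode-suppression \citep{RPS} also samples three peers, but forbids fewer downloads and performs better in simulations. Its stability was proved for $k=2$ and left open for $k>2$ \citep[Table I]{RPS}. To our knowledge, b) has not been answered for any of these local protocols.

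Here we answer both questions for a class of local protocols that contains distributed mode-suppression and the rare chunk protocol (Theorem~\ref{thm:main}). The only prohibition needed is that a peer never downloads a chunk held by every member of its sample. No majority vote is involved, and samples of size two suffice when $k\ge3$. We also show that neither the prohibition nor the restriction on $k$ can simply be dropped (Theorem~\ref{thm:converse}).

The difficulty is that, under so weak a prohibition, holders of the missing chunk appear and leave at rates of the same order. Their number increases or decreases according to the composition of the small population outside the club. We show that this population follows a mean limit ordinary differential equation (ODE), along which the growth rate of the holders is positive on average. The use of temporal averages in place of pointwise growth rates goes back to \citet{Hofbauer}, and was developed for urn processes by \citet{FS}. We implement it by adding a corrector to a Lyapunov function, as in the perturbed test function method \citep{Kushner}. Lyapunov functions that reward holders of rare chunks and the presence of newcomers were used by \citet{OAN11}.

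Section~2 defines the models, recalls earlier results, and introduces the mean limit ODE. Section~3 states and proves the main results. Section~4 applies them to specific protocols. The technical estimates are proved in the Appendix.

\section{Sampling Protocols}

\subsection{The Network Models}

A file consists of the chunks $[k]=\{1,\dots,k\}$, where $k\ge2$. The \emph{type} of a peer is the nonempty set $M\subset[k]$ of chunks that it \emph{lacks}. Peers of type $[k]$ arrive according to a Poisson process of rate $\lambda$, and a peer leaves when it obtains its last chunk. The state $x$ lists the number of peers of each type, and $|x|$ is the number of peers. Counting the seed, set
\[
N=|x|+1,\qquad s_j=1+\#\{\text{peers holding }j\},\qquad u_j=N-s_j .
\]

At rate one, each peer draws a sample $S$ of $d\ge2$ peers. The \emph{count} of a chunk is the number of members of $S$ that hold it. A protocol assigns to the types in $S$ a set $E(S)$ of \emph{eligible} chunks, all of positive count. If $E(S)\cap M\ne\emptyset$, a peer of type $M$ downloads exactly one chunk of this set, choosing $j$ with probability $p(j|M,S)$. Otherwise it does nothing. Let $q(M,j)$ be the rate, in state $x$, at which a given peer of type $M$ obtains $j\in M$. We always assume the following.
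\begin{list}{}{}
\item (A1) $E$ and $p$ do not depend on the order of the sample, and they commute with permutations of the chunks.
\item (A2) Every chunk $j$ of count one is eligible, and $p(j|M,S)\ge1/|E(S)\cap M|$ if $j\in M$.
\item (A3) There is $a\ge1$ such that
\[
q(M,j)=\frac1{N^d}\sum_S p(j|M,S)+q'(M,j),\qquad
\frac{(u_j/N)^d}{akN}\le q'(M,j)\le\frac aN,
\]
where $S$ runs over the ordered $d$-tuples of distinct peers other than the downloader.
\end{list}

Assumption (A3) covers the usual conventions. Whether sampling is done with or without replacement, each tuple in the sum has probability at least $N^{-d}$, and the probability left unaccounted for is at most $d(d+1)/N$. The lower bound on $q'$ is the contribution of the seed. It holds if the seed pushes a random useful chunk to a random peer at a fixed rate $U>0$, or if it does so only for the chunks not suppressed by a sample of its own, drawn with replacement. It also holds if the seed is sampled like any other peer, with replacement, as in \citet{OAN11}.

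The resulting Markov chain is irreducible because $q'>0$. It is non-explosive because each peer causes at most $k+1$ jumps. We call it \emph{stable} if it is positive recurrent. In that case it has a stationary law $\pi$, and by Little's law the mean sojourn time is
\[
T(\lambda)=\E_\pi|x|/\lambda .
\]

The next two results set the context. Neither is used in our proofs.

\begin{theorem}[Hajek and Zhu, 2011]\label{thm:HZ}
Suppose that each contact involves one random peer, that a useful chunk is transferred whenever there is one, and that the seed uploads at rate $U$. Then the network is transient for $\lambda>U$.
\end{theorem}

\begin{theorem}[O\u{g}uz, Anantharam and Norros, 2015]\label{thm:OAN}
The rare chunk protocol is stable for all $k\ge2$ and $\lambda>0$.
\end{theorem}

For a function $f$ of the state, let $\Delta f$ denote its increment in a jump. Summing over the jumps out of $x$, set
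\[
Lf=\sum(\text{rate})\,\Delta f,\qquad \Gamma f=\sum(\text{rate})\,(\Delta f)^2 .
\]
We use the Foster--Lyapunov criterion in the following form \citep[Theorems 4.2 and 4.3]{MT}. If $V,f\ge0$, the sublevel sets of $f$ are finite, and $b$ is a constant, then
\begin{equation}\label{eq:foster}
LV\le b-f\quad\Longrightarrow\quad\text{the chain is stable and }\E_\pi f\le b .
\end{equation}

\subsection{Mean Limit ODEs near the One Club}\label{sc:ode}

Fix a chunk $i$. Let $I=[k]\setminus\{i\}$, and let $\M$ be the family of nonempty subsets of $I$. The peers of type $\{i\}$ form the \emph{club}. For $M\in\M$, there are $y_M$ \emph{young} peers of type $M\cup\{i\}$ and $z_M$ \emph{holders} of type $M$. In both cases we call $M$ the \emph{label} of the peer. Write
\[
Y=\sum_My_M,\qquad s=s_i=1+\sum_Mz_M,\qquad Z=Y+s,
\]
so that the club has $N-Z$ members. We add a subscript $i$ when several chunks are considered at once. Define the scales
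\[
n=\max\{1,N/\lambda\},\qquad \ell=\lambda\sqrt n,\qquad \nu=1/\sqrt n .
\]
For $N\ge\lambda$ we have $\ell=\sqrt{\lambda N}$ and $\nu=\lambda/\ell=\ell/N$.

The prohibition that we study is
\begin{equation}\label{eq:S}
\text{no chunk of count $d$ is eligible.}
\end{equation}
Under \eqref{eq:S}, a sample of club members offers nothing. Consider a sample of $d-1$ club members and one young peer of label $M$. Its eligible set lies in $M$, so by (A1) it is either $M$ or empty. Put $\chi(M)=1$ in the first case and $\chi(M)=0$ in the second. By (A1), $\chi(M)$ depends only on $|M|$.

For $f:\M\to\R$, extended by $f(\emptyset)=0$, define
\[
D_f(M,M')=\frac1{|M\cap M'|}\sum_{l\in M\cap M'}\big(f(M\setminus\{l\})-f(M)\big),
\]
with $D_f=0$ for disjoint labels. When the club dominates, the drift of $v=y/\ell$ is approximately $\nu$ times the vector field of the \emph{mean limit ODE} on $\R_+^{\M}$,
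\begin{equation}\label{eq:ode}
\frac{\mathrm d}{\mathrm dt}\sum_Mf(M)v_M=f(I)+d\sum_{M,M'}v_Mv_{M'}\chi(M')D_f(M,M')\quad\text{for all }f.
\end{equation}
A dot denotes differentiation along \eqref{eq:ode}. The total mass $|v|=\sum_Mv_M$ and the download rate
\[
R(v)=d\sum_{M\cap M'\neq\emptyset}v_Mv_{M'}\chi(M')\le d|v|^2
\]
satisfy
\begin{equation}\label{eq:mass}
1-R(v)\le\frac{\mathrm d|v|}{\mathrm dt}\le1 .
\end{equation}

\section{Main results}

Our main result says that the single prohibition \eqref{eq:S} gives a positive answer to both questions of the introduction.

\begin{theorem}[Suppression, stability and bounded sojourn times]\label{thm:main}
Assume (A1)--(A3) and \eqref{eq:S}. Suppose that $k\ge3$, or that $k=2$ and $\chi\equiv0$. Then the network is stable for every $\lambda>0$, and
\[
\sup_{\lambda>0}T(\lambda)\le k^{\,p_0},
\]
where $p_0$ depends only on $d$ and $a$.
\end{theorem}

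We have not optimized the exponent. Simulations suggest that the sojourn time of the rare chunk protocol is close to $k$ \citep[Table I]{BW}, and we do not prove a linear bound. The next theorem is a partial converse. Its first case is an analog of Theorem~\ref{thm:HZ} for several samples.

\begin{theorem}[Transience]\label{thm:converse}
Assume (A1)--(A3). Suppose that either (a) every chunk of count $d$ is eligible, or (b) $k=d=2$ and \eqref{eq:S} holds. Then the network is transient for all sufficiently large $\lambda$.
\end{theorem}

\subsection{Key estimates}\label{sc:key}

Throughout, $c$ and $C$ are positive constants that may change from line to line. They do not depend on $\lambda$ or on the state, and $1/c$ and $C$ are bounded by powers of $k$ whose exponents depend only on $d$ and $a$. Constants $C_\eta$ may also depend on a parameter $\eta$. They are constants of the previous kind whenever $1/\eta$ is.

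Let $r$ be the total download rate in state $x$.

\begin{lemma}\label{lm:rates}
Assume (A1)--(A3) and $x\neq0$.
\begin{enumerate}
\item[(i)] $c(u_j/N)^{d+1}s_j/N\le q(M,j)\le Cs_j/N$. Under \eqref{eq:S}, also $q(M,j)\le Cu_j/N$.
\item[(ii)] $r\ge c(u_j/N)^{d+2}s_j$ for every $j$, and $r\ge c_*\min_js_j\ge c_*$ for some constant $c_*$.
\item[(iii)] For every $i$, downloads of $i$ and downloads by holders of $i$ have total rate at most $Cs_i$. These include all departures.
\end{enumerate}
\end{lemma}

For the rest of this subsection, assume the hypotheses of Theorem~\ref{thm:main}. Set $\lambda_0=c_*/(2k)$ and $\delta=1/(600dk)$. We measure the supply of chunk $i$ by
\[
H=K+\sum_Mw(M)z_M,\qquad w(M)=|M|+1+\delta,
\]
where $K\ge2(k+1)$ is a constant to be chosen. Thus $s\le H\le Ks$, and a holder counts for more when it is further from leaving.

Only the holders that lack a single chunk $j\in I$ can contribute negatively to the leading term of $LH$. Their contribution is governed by
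\[
\Phi_j(v)=\sum_M\varphi_j(M)v_M,\qquad
\varphi_j(M)=\begin{cases}|M|+1,& j\notin M,\\[2pt] \tfrac12(|M|+1)-2\chi(M),& j\in M.\end{cases}
\]
Define the \emph{deficit}
\[
\Xi(v)=d\sum_{j\in I}X_j(v)^+,\qquad X_j(v)=2\delta|v|-\Phi_j(v).
\]
We will see that $\log H$ grows at rate at least $\nu(c|v|-\Xi(v))$, up to small errors. This quantity can be negative. The first proposition bounds the deficit by a derivative along the ODE and an arbitrarily small multiple of the download rate.

\begin{proposition}\label{pr:corrector}
For every $\eta\in(0,1)$ there is a $C^1$ function $\Theta:\R_+^\M\to[0,\infty)$ such that
\begin{equation}\label{eq:corrector}
\dot\Theta(v)+\Xi(v)\le\eta R(v)-\one\{|v|\le1/(2d)\}.
\end{equation}
It vanishes for $|v|\ge C_\eta$. The function, its partial derivatives, and their Lipschitz constants for the $\ell^1$ norm are bounded by $C_\eta$.
\end{proposition}

Taking $f(M)=|M|$ in \eqref{eq:ode} shows that the long-term temporal averages of $R$ are at most $k-1$. So \eqref{eq:corrector} implies that the temporal average of the deficit vanishes along every orbit.

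To transfer this to the Markov chain, let $\kappa(t)=((1-t)^+)^2$ and define, for each chunk $i$,
\[
J_i=\Theta(y/\ell)\,\kappa(s/\ell),\qquad F_i=-\log(H/\lambda)+J_i .
\]

\begin{proposition}\label{pr:drift}
There are constants $K,\varepsilon,c_0,C_0$ with the following property. For every $\eta\in(0,1)$, $\lambda\ge\lambda_0$, $i\in[k]$, and state with $N\ge C_\eta\lambda$,
\[
LF_i\le-c_0\omega_i+C_0\eta\frac r\ell+C_\eta\frac{\lambda+r}N,\qquad
\Gamma F_i\le C_\eta\Big(\omega_i+\frac{\lambda+r}N\Big),
\]
where $\omega_i=(\nu+Y_i/N)\one\{s_i\le\varepsilon N/2\}$.
\end{proposition}

The lemma and both propositions are proved in the Appendix.

\subsection{Proof of Theorem \ref{thm:main}}

Let $W$ be the total number of chunks that the peers lack. An arrival increases $W$ by $k$, and a download decreases it by one. If $\lambda\le\lambda_0$, then Lemma~\ref{lm:rates}(ii) gives
\[
L\big(W(W+1)\big)=2W(k\lambda-r)+\lambda k(k+1)\le-c_*W+\lambda k(k+1).
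\]
Since $|x|\le W$, criterion \eqref{eq:foster} gives stability and $T(\lambda)\le k(k+1)/c_*$. From now on, let $\lambda\ge\lambda_0$.

We construct the Lyapunov function in stages. Lemma~\ref{lm:large} treats populations much larger than $\lambda$. Lemma~\ref{lm:all} adds the states where the population is of order $\lambda$ but some chunk is scarce. This second step is what makes the bound uniform in $\lambda$.

\begin{lemma}\label{lm:large}
There are constants $A,\eta,n_0$ such that
\[
G_1=\sum_iF_i+A\sqrt{1+W/\lambda}
\]
satisfies $LG_1+c\,\Gamma G_1\le-c\nu$ whenever $N\ge n_0\lambda$.
\end{lemma}

\noindent{\bfseries Proof.}
We take $n_0\ge\max\{1,2/\lambda_0\}$, and large enough for Proposition~\ref{pr:drift} to apply. Let $\omega=\sum_i\omega_i$. If some $s_i\le\varepsilon N/2$, then $\omega\ge\nu$. Otherwise $r\ge cN$ by Lemma~\ref{lm:rates}(ii). In both cases $\nu\le\omega+Cr/N$, and so
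\[
L\sum_iF_i\le-\frac{c_0}2(\omega+\nu)+kC_0\eta\frac r\ell+C_\eta\frac{\lambda+r}N .
\]
As $N/2\le W\le kN$, concavity gives
\[
L\sqrt{1+W/\lambda}\le\frac{k\lambda-r}{2\sqrt{\lambda^2+\lambda W}}\le k\nu-\frac r{2k\ell}.
\]
The jumps of this square root are at most $C/\ell$, so its $\Gamma$ is at most $C(\lambda+r)/N$.

Choose $A=c_0/(4k)$, and then $\eta$ with $kC_0\eta\le A/(4k)$. Since
\[
\frac{\lambda+r}N=\nu\Big(\nu+\frac r\ell\Big)\le n_0^{-1/2}\Big(\nu+\frac r\ell\Big),
\]
a large enough $n_0$ gives
\[
LG_1\le-c(\omega+\nu+r/\ell),\qquad \Gamma G_1\le C(\omega+\nu+r/\ell).
\]
The lemma follows. $\blacksquare$

\begin{lemma}\label{lm:all}
There are a function $G\ge-C$, with jumps bounded by $C$, and a set of states $\mathcal E$ such that
\begin{equation}\label{eq:G}
LG+c\,\Gamma G\le-c\nu\quad\text{outside }\mathcal E,
\end{equation}
while $n$, $G$, $|LG|$ and $\Gamma G$ are at most $C$ on $\mathcal E$.
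\end{lemma}

\noindent{\bfseries Proof.}
Let $n_1=n_0+1/\lambda_0$ and $\mathcal B=\{N\le n_1\lambda+1\}$. On $\mathcal B$ the total jump rate is at most $C\lambda$, and the jumps of $J_i$ and $\sqrt{1+W/\lambda}$ are at most $C/\lambda$. The jumps of $\log H_i$ are at most $C/s_i$, and their total rate is at most $Cs_i$ by Lemma~\ref{lm:rates}(iii). Hence $|LG_1|+\Gamma G_1\le C_*$ on $\mathcal B$, for some constant $C_*$. Define
\[
G=G_1+(C_*+1)(n_1-N/\lambda)^+ .
\]
Its jumps are bounded by $C$. It is bounded below by $-C$ because $H_i/\lambda\le C(1+W/\lambda)$ and the square root dominates the logarithm.

Outside $\mathcal B$, the new term vanishes before and after each jump, so \eqref{eq:G} follows from Lemma~\ref{lm:large}. On $\mathcal B$ we have $|LG|+\Gamma G\le C$. If $N\le n_0\lambda$, arrivals contribute $-(C_*+1)$ to the drift of the new term. Elsewhere on $\mathcal B$, their contribution is nonpositive and $LG_1\le-c$. Departures contribute at most $C\min_is_i/\lambda$. Therefore
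\[
LG\le-c+C\min_is_i/\lambda\quad\text{on }\mathcal B .
\]
Let $\mathcal E=\mathcal B\cap\{\min_is_i\ge c'\lambda\}$ for a small constant $c'$. After decreasing $c$, \eqref{eq:G} holds on $\mathcal B\setminus\mathcal E$. On $\mathcal E$ we have $H_i\ge c'\lambda$ for all $i$, and so $G\le C$. $\blacksquare$

\medskip
Add a constant to $G$ so that it everywhere exceeds $1$, the bound on its jumps, and $16/c$, with $c$ as in \eqref{eq:G}. Taylor's formula gives
\[
L(G^5)\le5G^4LG+80G^3\Gamma G\le5G^4(LG+c\,\Gamma G).
\]
An arrival increases $n^2$ by at most $Cn/\lambda$, and no other jump increases it. Thus
\[
L(n^2G)\le n^2LG+CnG .
\]
Both right-hand sides are at most $C$ on $\mathcal E$. Outside $\mathcal E$, \eqref{eq:G} gives
\[
L(G^5)\le-c\nu G^4,\qquad L(n^2G)\le-cn^{3/2}+CnG .
\]
Either $CnG\le cn^{3/2}/2$, or $\sqrt n$ is at most a constant times $G$. In the second case $CnG\le C'c\,\nu G^4$ for some constant $C'$. So $V=n^2G+C'G^5$ satisfies
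\[
LV\le C-cn^{3/2}
\]
in every state. By \eqref{eq:foster}, the network is stable and $T(\lambda)\le\E_\pi n\le C$. \qed

\subsection{Proof of Theorem \ref{thm:converse}}

Fix a chunk $i$ and let $\lambda\ge1$. Put $Z'=1+\sum_M|M|(y_M+z_M)$, so that $Z-1\le Z'-1\le k(Z-1)$. For a function $P\ge0$ chosen below, let
\[
G=\log N-P-\frac{Z'^2}{24N\ell}.
\]
We work on the set $\{G>G_0\}$, where $G_0>0$. There $N>e^{G_0}$ and $Z^2\le24N\ell\log N$. Hence $Z/N=o(1)$, where $o(\cdot)$ is uniform on this set as $G_0\to\infty$ with $\lambda$ fixed. By Lemma~\ref{lm:rates}(iii),
\begin{equation}\label{eq:logN}
N\,L\log N\ge\lambda/2-Cs .
\end{equation}

In both cases the jumps of $G$ from this set will be bounded, and $G$ will tend to infinity along states consisting of the club alone. We will show that, for large $\lambda$ and $G_0$,
\begin{equation}\label{eq:var}
\sum(\text{rate})\,|\Delta G|\le C(\lambda)\,LG\quad\text{on }\{G>G_0\}.
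\end{equation}
Then $Le^{-\theta G}\le0$ on this set for some small $\theta>0$. By optional stopping, the chain started in this set leaves it with probability at most $e^{-\theta(G(x)-G_0)}<1$. Since the empty state lies outside the set, the chain is transient.

\medskip
\noindent\emph{Case (a).} Each peer outside the club downloads a chunk of $I$ at rate at least $1/2$, by sampling only club members. Let $H'=1+\sum_M|M|z_M$. New holders appear at rate at most $CsZ/N=o(s)$, and departures occur at rate at most $Cs$. Hence
\[
N\,L(H'/N)\le1-\frac s4,\qquad
N\,L\frac{Z'^2}{N\ell}\le\frac{C\lambda Z'-2cZ'^2}\ell\le o(1)-c\frac{Z'^2}{\ell}.
\]
Take $P=K'H'/N$ with $K'$ large, and then $\lambda\ge4K'$. With \eqref{eq:logN} we obtain $N\,LG\ge c(1+s+Z'^2/\ell)$. The left side of \eqref{eq:var} is at most $C(\lambda)(1+s+Z'^2/\ell)/N$, which proves \eqref{eq:var}.

\medskip
\noindent\emph{Case (b).} Now $Z'=Z$, the eligible chunks are those of count one, and the choice among them is uniform. Counting samples gives the following rates.
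\begin{itemize}
\item A holder leaves at rate at least $(2-o(1))(Z-2)/N$.
\item A young peer joins the club at rate at least $(1-o(1))(Z-2)/N$.
\item A young peer becomes a holder at rate at most $((1+o(1))s+a)/N$. Indeed, a sample of a holder and a club member offers it both chunks.
\item The total departure rate is at most $(2+o(1))s+a$.
\end{itemize}
The first two rates are also at most $CZ/N$. It follows that
\[
N\,Ls\le(1+o(1))s(Z-s)-(2-o(1))sZ+CZ .
\]
A departure increases $1/\ell$ by $(1+o(1))/(2N\ell)$. Writing $\xi=Z/\ell$, we get
\begin{gather*}
N\,L(s/\ell)\le-\frac{s\xi}2+C\xi,\qquad N\,L(s/Z)\le-\frac s{2\xi^2}+Cs,\\
N\,L\frac{Z^2}{N\ell}\le3\lambda\xi-\frac{\lambda\xi^3}4+o(1+s\xi)\le6\lambda-\frac{\lambda\xi^3}8+o(1+s\xi).
\end{gather*}
The negative term in the second estimate comes from arrivals. Take $P=s/Z+K's/\ell$. With \eqref{eq:logN},
\[
N\,LG\ge\frac\lambda4+\frac{\lambda\xi^3}{192}-CK'\xi+s\Big(\frac1{2\xi^2}+\frac{K'\xi}2-C\Big)-o(1+s\xi).
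\]
Choose $K'$ so that $1/(4\xi^2)+K'\xi/4\ge C+1$ for all $\xi>0$. For large $\lambda$ we then have
\[
N\,LG\ge c\,(1+s+s\xi+s\xi^{-2}+\xi^3).
\]
By the upper bounds on the rates, the left side of \eqref{eq:var} is at most $C(\lambda)/N$ times the same bracket. This proves \eqref{eq:var}. \qed

\section{Applications}

In this section the seed and the sampling follow any convention that satisfies (A3). A contact rate other than one is handled by rescaling time.

\subsection{Distributed mode-suppression}

In this protocol of \citet{RPS}, a peer samples $d=3$ peers. The \emph{local mode} consists of the chunks of largest count, provided that this count is at least two. The local mode is suppressed unless it is the whole file. The peer chooses uniformly among the useful chunks that the three peers offer and that are not suppressed.

Assumptions (A1) and (A2) are immediate. A chunk of count three belongs to the local mode. That mode cannot be the whole file, since every peer lacks some chunk. So \eqref{eq:S} holds. Finally, a sample of two club members and an empty peer has local mode $I$. Thus $\chi(I)=0$, and in particular $\chi\equiv0$ when $k=2$. Theorem~\ref{thm:main} gives the following result.

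\begin{corollary}
Distributed mode-suppression is stable for every $k\ge2$ and every $\lambda>0$. Its mean sojourn time is bounded by a polynomial in $k$, uniformly in $\lambda$.
\end{corollary}

\subsection{Rare chunks, rarest-first, and samples of size two}

The rare chunk protocol satisfies (A1), (A2) and \eqref{eq:S}, with $\chi\equiv0$. We obtain a quantitative strengthening of Theorem~\ref{thm:OAN}.

\begin{corollary}
For $k\ge2$, the mean sojourn time of the rare chunk protocol is bounded by a polynomial in $k$, uniformly in $\lambda$.
\end{corollary}

At the other extreme, let every chunk with count between $1$ and $d-1$ be eligible. The peer may choose uniformly among the useful eligible chunks, or uniformly among those of least count. The second option is rarest-first within the sample. Both satisfy (A1), (A2) and \eqref{eq:S}.

\begin{corollary}
For $d\ge2$ and $k\ge3$, both protocols are stable at all arrival rates, with a mean sojourn time bounded uniformly in $\lambda$. Both become transient for large $\lambda$ if chunks of count $d$ are also made eligible.
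\end{corollary}

For $d=2$ the two protocols coincide: a peer samples two others and downloads a random useful chunk held by exactly one of them. Theorems~\ref{thm:main} and \ref{thm:converse} determine exactly when this works.

\begin{corollary}
For $k\ge2$, the two-sample protocol is stable at all arrival rates if and only if $k\ge3$.
\end{corollary}

\section{Appendix}

\subsection{Proof of Lemma \ref{lm:rates}}

For $j$ to be eligible, the sample must contain a holder of $j$. Under \eqref{eq:S} it must also contain a peer lacking $j$. Since $s_j,u_j\ge1$, this gives the upper bounds in (i).

If $u_j\ge2d$, consider the samples made of a holder of $j$ followed by $d-1$ peers lacking $j$. By (A2) they contribute at least $(s_j-1)(u_j/2)^{d-1}/(kN^d)$, and adding $q'$ gives the lower bound. If $u_j<2d$, then $s_ju_j/N<2d$, and $q'$ alone gives the lower bound.

Summing over the $u_j$ peers lacking $j$ gives the first claim of (ii). The second follows because some $j$ has $u_j\ge|x|/k\ge N/(2k)$. The bound in (iii) follows from (i). A departing peer either holds $i$ already or downloads it last. \qed

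\subsection{An inequality for the mean limit ODE}

Let $Q_j(v)=\sum_{M,M'}v_Mv_{M'}\chi(M')D_{\varphi_j}(M,M')$, so that $\dot\Phi_j=\varphi_j(I)+dQ_j$. The next lemma shows that downloads raise $\Phi_j$ whenever it is small or negative.

\begin{lemma}\label{lm:Q}
If $X_j(v)\ge0$, then $Q_j(v)\ge|v|^2/(36k)$.
\end{lemma}

\noindent{\bfseries Proof.}
Drop the index $j$ from $\varphi_j$ and write $D=D_\varphi$. Divide the labels into five classes.
\begin{itemize}
\item $\mathcal S_1,\mathcal S_2,\mathcal S_3$ consist of the labels that contain $j$ and have $\chi=1$, of size one, two, and at least three respectively. Their masses are $b_1,b_2,b_3$, with sum $b$.
\item $\mathcal U$ consists of the labels that contain $j$ and have $\chi=0$. Let $e=\sum_{M\in\mathcal U}\varphi(M)v_M$.
\item $\mathcal T$ consists of the labels that do not contain $j$. Its mass is $t$.
\end{itemize}
The function $\varphi$ equals $-1$ on $\mathcal S_1$ and $-1/2$ on $\mathcal S_2$. It is at least $0$, $1$ and $2$ on $\mathcal S_3$, $\mathcal U$ and $\mathcal T$. Put $P=e+2t$ and $P_0=b_1+b_2/2$. The hypothesis gives $P\le P_0+2\delta|v|$, and we also have $|v|\le b+P$. Hence
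\begin{equation}\label{eq:P}
|v|\le3b,\qquad P\le P_0+6\delta b .
\end{equation}

We now bound $D(M,M')$ for $\chi(M')=1$. Let $m=|M|$ and $h=|M\cap M'|$. If $j\in M$ and $m\ge2$, then
\begin{equation}\label{eq:remove}
\varphi(M\setminus\{j\})=m,\qquad\varphi(M\setminus\{l\})\ge(m-4)/2\quad\text{for }l\in M\setminus\{j\}.
\end{equation}

\emph{Both labels in $\mathcal S=\mathcal S_1\cup\mathcal S_2\cup\mathcal S_3$.} If $m=1$, then $D=1$. Otherwise $\varphi(M)=(m-3)/2$, and \eqref{eq:remove} gives $D\ge(m+4-h)/(2h)$. So for $M\in\mathcal S_\alpha$ and $M'\in\mathcal S_\beta$, $D$ is at least the $(\alpha,\beta)$ entry of
\[
\begin{pmatrix}1&1&1\\5/2&1&1\\3&5/4&2/k\end{pmatrix}.
\]

\emph{One label in $\mathcal T$ and the other in $\mathcal S\cup\mathcal T$.} If the other label is $\{j\}$, then $D=0$. Otherwise $D\ge-1/2$ for $M\in\mathcal S$, and $D\ge-2$ for $M\in\mathcal T$. These pairs contribute at least $-\frac52t(b_2+b_3)-2t^2$.

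\emph{The label $M$ in $\mathcal U$.} If $M'\in\mathcal S_1$, then $m\ge2$ because $\chi$ depends only on size, and $D=(m-1)/2>0$. If $M'\in\mathcal S_2\cup\mathcal S_3$, the average of $\varphi(M\setminus\{l\})$ over $l\in M\cap M'$ is nonnegative. This is trivial for $m=1$ and follows from \eqref{eq:remove} for $m\ge2$. Hence $D\ge-\varphi(M)$. If $M'\in\mathcal T$ meets $M$, then $m\ge2$ and $D\ge-5/2\ge-2\varphi(M)$. These pairs contribute at least $-e(b_2+b_3)-2et$.

Adding the three contributions yields
\[
Q_j\ge b_1^2+\tfrac72b_1b_2+b_2^2+4b_1b_3+\tfrac94b_2b_3+\tfrac2kb_3^2-\tfrac54P(b_2+b_3)-\tfrac12P^2 .
\]
At $P=P_0$ the right side equals
\[
\tfrac12b_1^2+\tfrac74b_1b_2+\tfrac14b_2^2+\tfrac{11}4b_1b_3+\tfrac{13}8b_2b_3+\tfrac2kb_3^2\ \ge\ \frac{b^2}{2k}.
\]
It is decreasing in $P\ge0$, and raising $P$ from $P_0$ to $P_0+6\delta b$ lowers it by at most $17\delta b^2$. By \eqref{eq:P}, $Q_j\ge b^2/(4k)\ge|v|^2/(36k)$. $\blacksquare$

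\subsection{Proof of Proposition \ref{pr:corrector}}

Let $v_0=1/(2d)$. As $|D_{\varphi_j}|\le k+1$, Lemma~\ref{lm:Q} shows that $R\ge c|v|^2$ wherever $\Xi>0$. Also $X_j\le2|v|$. We can therefore choose $\Lambda=C/\eta\ge1$ such that
\begin{equation}\label{eq:far}
\Xi\le\eta R/2\quad\text{for }|v|\ge\Lambda .
\end{equation}
We first construct a bounded function $\Theta_0\ge0$, with locally Lipschitz gradient, such that
\begin{equation}\label{eq:theta0}
\dot\Theta_0\le0\quad\text{for }|v|\ge v_0,\qquad\dot\Theta_0\le-\Xi\quad\text{for }v_0\le|v|\le\Lambda .
\end{equation}

\emph{Case 1: $k\ge4$ or $\chi(I)=0$.} Here $\varphi_j(I)=k/2-2\chi(I)\ge0$. If $|v|\ge v_0$ and $X_j\ge0$, then \eqref{eq:mass}, Lemma~\ref{lm:Q} and the choice of $\delta$ give
\[
\dot X_j\le2\delta-\frac{d|v|^2}{36k}\le-\frac1{288dk}.
\]
Let $\zeta(t)=(t^+)^2/(1+t^2)$, so that $\zeta'(t)=2t^+/(1+t^2)^2$. Then
\[
\Theta_0=144d^2k(1+4\Lambda^2)^2\sum_{j\in I}\zeta(X_j)
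\]
satisfies \eqref{eq:theta0}. Its bounds, and those of its derivatives, are polynomial in $k$ and $1/\eta$.

\emph{Case 2: $k=3$ and $\chi(I)=1$.} There are only two such ODEs for each $d$, so no explicit bounds are needed. Write $I=\{j,l\}$, $\alpha=v_I$, $\sigma=v_{\{j\}}+v_{\{l\}}$ and $\tau=v_{\{j\}}-v_{\{l\}}$.

If $\chi=0$ on singletons, then \eqref{eq:ode} reads
\[
\dot\alpha=1-d\alpha^2,\qquad\dot\sigma=d\alpha(\alpha-\sigma),\qquad\dot\tau=-d\alpha\tau .
\]
The equilibrium $\alpha=\sigma=d^{-1/2}$, $\tau=0$ is linearly stable and attracts every orbit. There $\Phi_j=\Phi_l=|v|/2$.

If $\chi=1$ on singletons, then
\[
\dot\alpha=1-d\alpha(\alpha+\sigma),\qquad\dot\sigma=d\Big(\alpha^2-\frac{\sigma^2+\tau^2}2\Big),\qquad\dot\tau=-d(2\alpha+\sigma)\tau .
\]
There is a unique equilibrium $(\alpha_*,\sigma_*,0)$, with $\sigma_*=\sqrt2\,\alpha_*$. There $\Phi_j=\Phi_l=(\sigma_*-\alpha_*)/2>|v|/12$. It is linearly stable, since $\tau$ decouples and the remaining $2\times2$ block has negative trace and positive determinant.

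Along any orbit of this second system, $\alpha$ and $\sigma$ are bounded. So $\alpha$ is eventually bounded away from zero, and $\tau\to0$ exponentially. The function $\Psi=\alpha^2/2-\alpha_*^2\log\alpha+(\sigma-\sigma_*)^2/2$ is bounded below and satisfies
\[
\dot\Psi\le-d\alpha_*(\alpha-\alpha_*)^2-\frac{d\sigma_*}2(\sigma-\sigma_*)^2+\frac{d\sigma_*}2\tau^2 .
\]
Thus $\alpha-\alpha_*$ and $\sigma-\sigma_*$ are square integrable in time. Their derivatives are bounded, so they tend to zero.

In both systems, then, there is a globally asymptotically stable equilibrium near which $\Xi=0$. Choose a smooth function $f\ge\Xi$ that vanishes near this equilibrium. Let $\Upsilon(v)=\int_0^\infty f(v(t))\,\mathrm dt$, where $v(\cdot)$ is the orbit starting at $v$. Attraction is uniform on compact sets, so locally the integral is over a bounded time interval. Hence $\Upsilon$ is smooth and $\dot\Upsilon=-f$. With $m=1+\max_{|v|\le\Lambda}\Upsilon$, the function $\Theta_0=4m\Upsilon/(m+\Upsilon)$ satisfies \eqref{eq:theta0}.

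\emph{Truncation.} In both cases, set
\[
\Theta=4\Theta_0\,\kappa(|v|/\Lambda')+B\kappa(d|v|),\qquad\Lambda'=\max\{2\Lambda,16\|\Theta_0\|_\infty/\eta\}.
\]
By \eqref{eq:mass}, differentiating the cutoff in the first term contributes at most $8\|\Theta_0\|_\infty R/\Lambda'\le\eta R/2$. Also $4\kappa(|v|/\Lambda')\ge1$ for $|v|\le\Lambda$.

By \eqref{eq:mass} again, $|v|$ increases at rate at least $1/2$ while $|v|\le1/d$. So the derivative of the second term is nonpositive everywhere, and at most $-B$ for $|v|\le v_0$. For $|v|>v_0$, inequality \eqref{eq:corrector} now follows from \eqref{eq:far} and \eqref{eq:theta0}. For $|v|\le v_0$, it holds once $B$ is a large enough constant $C_\eta$. \qed

\subsection{Proof of Proposition \ref{pr:drift}}

Fix $i$ and write $J=J_i$. We may assume $N\ge\max\{\lambda,2\}$. We will choose $\varepsilon\le1/(4d^2)$. Steps 1--4 treat the states with $Z\le\varepsilon N$. In these states $u_i\ge N/2$, so $s\le Cr$ by Lemma~\ref{lm:rates}(ii). Put $v=y/\ell$.

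\medskip
\noindent\emph{Step 1: rates near the club.}
Let $\beta N^{d-1}$ be the number of ordered $(d-1)$-tuples of distinct club members. Then $0\le1-\beta\le2d^2Z/N\le1/2$. Samples of club members alone offer nothing. In (A3), the samples that contain a holder or two young peers have total weight $O(s/N+Z^2/N^2)$. So a young peer or holder of label $M$ obtains a chunk $l\in M$ at rate
\begin{equation}\label{eq:common}
\frac dN\sum_{M'\ni l}\frac{y_{M'}\chi(M')}{|M\cap M'|}+O\Big(\frac{Z^2}{N^2}+\frac sN\Big).
\end{equation}
Keeping only young downloaders, and samples of one other young peer and $d-1$ club members, gives $r\ge\lambda R(v)/2-d$. As $r\ge c_*$,
\begin{equation}\label{eq:Rr}
\nu R(v)\le Cr/\ell .
\end{equation}

In a sample of $d-1$ club members and one holder of label $M'$, chunk $i$ has count one. By \eqref{eq:S}, the eligible set lies in $M'\cup\{i\}$. So by (A2) and (A3), a young peer of label $M$ obtains $i$ at rate at least
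\begin{equation}\label{eq:rare}
\frac dN\sum_{M'}\frac{z_{M'}}{|M\cap M'|+1}+\frac cN-C\frac{sZ}{N^2}.
\end{equation}

\noindent\emph{Step 2: the holders.}
A new holder of label $M$ adds $w(M)$ to $H$. A download by a holder of label $M'$ subtracts $b(M')$, which is $2+\delta$ if $|M'|=1$ and $1$ otherwise. By \eqref{eq:common} and \eqref{eq:rare},
\[
LH\ge\frac dN\sum_{M'}z_{M'}\sum_My_M\gamma(M',M)+c\frac YN-Cs\Big(\frac{Z^2}{N^2}+\frac sN\Big),
\]
where
\[
\gamma(M',M)=\frac{w(M)}{|M\cap M'|+1}-b(M')\chi(M)\one\{M\cap M'\ne\emptyset\}.
\]
If $|M'|\ge2$, then $\gamma\ge\delta/k$. If $M'=\{j\}$, then $\gamma\ge\varphi_j(M)-\delta$, and the inner sum is at least $\delta Y-\ell X_j(v)$. As $\sum_{M'}z_{M'}=s-1$, we obtain
\[
LH\ge s\Big(c_1\frac YN-\nu\,\Xi(v)-C\frac{Z^2}{N^2}-C\frac sN\Big).
\]

The jumps of $H$ are at most $k+1\le H/2$, and by Lemma~\ref{lm:rates}(i) their total rate is at most $CsZ/N$. Using $-\log(1+t)\le-t+t^2$ for $|t|\le1/2$, we get
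\[
L(-\log H)\le\frac sH\Big(-c_1\frac YN+\nu\,\Xi(v)+C_1\frac sN+C_1\Big(\varepsilon+\frac1K\Big)\frac ZN\Big),
\]
where $c_1$ and $C_1$ do not depend on $\varepsilon$, $K$ or $\eta$. Fix $\varepsilon$ and $K$ so that $C_1(\varepsilon+1/K)\le c_1/2$. Since $Z=Y+s$ and $1/K\le s/H\le1$,
\begin{equation}\label{eq:logH}
L(-\log H)\le-c\frac YN+\nu\,\Xi(v)+C\frac rN,\qquad\Gamma\log H\le C\frac ZN .
\end{equation}

\noindent\emph{Step 3: the corrector.}
We claim that
\begin{equation}\label{eq:J}
LJ\le\nu\dot\Theta(v)+C_\eta\frac{\lambda+r}N,\qquad\Gamma J\le C_\eta\frac{\lambda+r}N .
\end{equation}
A jump changes each of $Z$ and $\ell$ by at most one, and $\ell\ge\lambda_0$. So there is a constant $C'_\eta$ such that, when $Z>C'_\eta\ell$, the function $J$ vanishes before and after every jump. Enlarging $C'_\eta$, we also have in that case either $\dot\Theta(v)=0$ or $s\ge\ell$. Thus $\nu|\dot\Theta(v)|\le C_\eta s/N$, and \eqref{eq:J} holds.

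Suppose now that $Z\le C'_\eta\ell$, and let implied constants depend on $\eta$. The variation of $\ell$ changes $J$ by $O(1/N)$ per jump, and the total jump rate is $\lambda+r$. We may therefore treat $\ell$ as fixed.

The jumps of $(y/\ell,s/\ell)$ then have size $O(1/\ell)$ and total rate at most $\lambda+CZ^2/N=O(\lambda)$. So they contribute $O(\lambda/\ell^2)=O(1/N)$ to $\Gamma J$ and to the second-order terms of $LJ$. The jumps that change $s$ have rate $O(sZ/N)$, and they contribute $O(s/N)$ at first order. The remaining jumps are arrivals and downloads of chunks of $I$ by young peers. By \eqref{eq:ode} and \eqref{eq:common}, their first-order contribution is
\[
\kappa(s/\ell)\,\nu\dot\Theta(v)+O\Big(\frac{\lambda+s}N\Big).
\]
Finally, $0\le\nu(1-\kappa(s/\ell))\le2s/N$. This proves \eqref{eq:J}.

\medskip
\noindent\emph{Step 4: conclusion near the club.}
Combining \eqref{eq:corrector}, \eqref{eq:Rr}, \eqref{eq:logH} and \eqref{eq:J} gives
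\[
LF_i\le-c\frac YN-\nu\one\{|v|\le1/(2d)\}+C\eta\frac r\ell+C_\eta\frac{\lambda+r}N .
\]
Since $Y/N=\nu|v|$, the first two terms sum to at most $-c(\nu+Y/N)\le-c\omega_i$. For the bound on $\Gamma F_i$, note that $Z/N\le\omega_i+Cr/N$. This is clear if $s\le\varepsilon N/2$, and otherwise $Z\le2s\le Cr$.

\medskip
\noindent\emph{Step 5: away from the club.}
Let $Z>\varepsilon N$. If $N/\lambda\ge(C'_\eta/\varepsilon)^2$, then $Z>C'_\eta\ell$, so $J$ plays no role. The jumps of $\log H$ are at most $C/s$, and they occur only at downloads. If $s>\varepsilon N/2$, it follows that $LF_i$ and $\Gamma F_i$ are at most $Cr/N$, as required.

It remains to treat $s\le\varepsilon N/2$. Then $Y>\varepsilon N/2$ and $\varepsilon/2\le\omega_i\le2$. Lemma~\ref{lm:rates}(iii) gives $\Gamma F_i\le C\le C\omega_i$. By Lemma~\ref{lm:rates}(i), young peers become holders at total rate at least $cs$. Each such event raises $\log H$ by at least $c/s$. The same lemma shows that each holder downloads at rate at most $C\mu$, where $\mu=\max_j\min\{s_j,u_j\}/N$. Therefore
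\[
LF_i\le-c_2+C_2\mu .
\]
Lemma~\ref{lm:rates}(ii) gives $r/N\ge c\mu^{d+3}$. So either $C_2\mu\le c_2/2$ or $r\ge cN$. In both cases $LF_i\le-c_2/2+Cr/N$, which completes the proof. \qed

\end{document}
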